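\documentclass[11pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm, setspace}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\SU{{\rm SU}}
\def\U{{\rm U}}
\def\diag{{\rm diag}}

\title[Inverse-free approximation with a sublogarithmic exponent]{An inverse-free Solovay--Kitaev algorithm \\ with a sublogarithmic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspace

\begin{abstract}
Let $S$ be a finite set that generates a dense subgroup of $\SU(d)$. We give a polynomial-time algorithm that approximates any element of $\SU(d)$ to within $\varepsilon$ by a product of $O(\log(1/\varepsilon)^{\gamma_d})$ elements of $S$, using no inverses, where $\gamma_d=O(\log d/\log\log d)$. The best previous exponent was of order $\log d$. The main tool is a positive word, of length polynomial in $d$, that cancels the errors in its own letters to order $(\log d)^{1-o(1)}$.
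\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theorem of Solovay and Kitaev \cite{kitaev,dn} says that a finitely generated dense subgroup of $\SU(d)$ fills the group quickly. Every element lies within $\varepsilon$ of a word of length $O(\log(1/\varepsilon)^{\gamma})$ in the generators and their inverses, and such a word can be found efficiently. The exponent $\gamma$ does not depend on $d$, and Kuperberg \cite{kuperberg} has lowered it to $1.441$. The proofs rely on cancellation in commutators, so they need exact inverses. Whether an efficient algorithm can do without them remained open for many years, see \cite{dn,bo}. Bouland and Giurgic\u{a}-Tiron \cite{bgt} found one, but its exponent grows like $\log d$. Short words without inverses do exist: Oszmaniec, Sawicki and Horodecki \cite{osh}, building on work of Varj\'u \cite{varju}, obtained the exponent $3$ in every dimension. Their argument gives no efficient way to find the words. Bouland, Shyaka and Zhang \cite{bsz} recently asked whether the algorithm of \cite{bgt} can be improved, and improved it for $d=2$.

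We improve it in every dimension and show that logarithmic growth of the exponent can be avoided: an exponent of order $\log d/\log\log d$ is enough. We do not obtain a bounded exponent, and that question stays open.

\vspace{0.2cm}

A word is {\it positive} if it contains no inverse letters, and $\ell(w)$ denotes the length of $w$. We use the operator norm $\|\cdot\|$ on matrices and identify a scalar with the corresponding multiple of the identity matrix. We put $[d]=\{1,\dots,d\}$ and $[u,v]=uvu^{-1}v^{-1}$. The symbol $o(1)$ refers to the limit $d\to\infty$. In estimates that involve a small parameter $\varepsilon$ or $\delta$, the implied constants may depend on $d$, on the generating set and on the fixed words under discussion.

\section{Self-correcting words and the inverse-free exponent}
\label{exponent}

We call a number $\gamma$ {\it admissible in dimension $d$} if the following holds for every finite set $S\subset\SU(d)$ that generates a dense subgroup. There is an algorithm which, given $u\in\SU(d)$ and $0<\varepsilon<1/2$, runs in time polynomial in $\log(1/\varepsilon)$ and returns $s_1,\dots,s_n\in S$ with
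$$\|s_1\cdots s_n-u\|\leq\varepsilon \quad\mbox{and}\quad n=O\left(\log(1/\varepsilon)^{\gamma}\right).$$
As usual, the algorithm can read the entries of $u$ and of the elements of $S$ to any precision it asks for. By \cite[Theorem 4.1]{bgt}, the number
\begin{equation}\label{old}
\frac{\log(8d^2+1)}{\log(3/2)}
\end{equation}
is admissible in dimension $d$. By \cite{bsz}, the number $2.988$ is admissible in dimension $2$.

These algorithms, like the earlier ones for special generating sets in \cite{schl,bo}, use products in which the errors of the factors cancel. We say that a non-empty positive word $w$ in $r$ letters is {\it self-correcting of order $K$ in dimension $d$} if there are $g_1,\dots,g_r\in\SU(d)$, a scalar $\zeta\in\SU(d)$ and a constant $C$ such that
\begin{equation}\label{self}
\|w(x_1,\dots,x_r)-\zeta\|\leq C\cdot\max_i\|x_i-g_i\|^K,\quad\forall x_1,\dots,x_r\in\SU(d).
\end{equation}
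Note that every letter is allowed to be inexact. Words of order $2$ and length $O(d^2)$ are the basis of \cite{bgt}. The following version is the Eulerian decoupling sequence of Viola and Knill \cite{vk}.

\begin{lemma}\label{euler}
In every dimension $d\geq2$ there is a self-correcting word of order $2$ and length $2d^2$.
\end{lemma}
\begin{proof}
Let $g_1,g_2\in\SU(d)$ be scalar multiples of the cyclic shift and of $\diag(e^{2\pi ia/d})_{a\in[d]}$. They act irreducibly, and modulo scalars they generate a group $H\cong(\Z/d\Z)^2$. Let $w$ be the word read along an Eulerian circuit in the directed Cayley graph of $H$. Then $\ell(w)=2d^2$ and $\zeta:=w(g_1,g_2)$ is a scalar. If $x_i=(1+X_i)g_i\in\SU(d)$ and $\|X_i\|\leq\varepsilon$, then ${\rm tr}(X_i)=O(\varepsilon^2)$. Since each edge is used once,
$$w(x_1,x_2)=\Big(1+\sum_{h\in H}h(X_1+X_2)h^{-1}+O(\varepsilon^2)\Big)\zeta.$$
By Schur's Lemma the sum is the scalar $d\cdot{\rm tr}(X_1+X_2)=O(\varepsilon^2)$.
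\end{proof}

We will see in Section \ref{applications} that a self-correcting word $w$ of order $K$ yields an admissible exponent of at most $\log\ell(w)/\log K+6.3$. We will also see that $\ell(w)\geq d^2$ as soon as $K\geq2$. To get below $\log d$ in this way, the order therefore has to grow with the dimension. Plain iteration does not help, since each doubling of the order costs another factor $d^2$. The first part of the following theorem shows that a single polynomial factor pays for an unbounded order.

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item For every sufficiently large $d$, there is a positive word in three letters which has length at most $d^{7+o(1)}$ and is self-correcting of order $\lceil\log d/(\log\log d)^2\rceil$ in dimension $d$.
\item For every $d\geq2$, there is an admissible exponent $\gamma_d$ in dimension $d$ such that
$$\gamma_d\leq(7+o(1))\cdot\frac{\log d}{\log\log d}\quad\mbox{as }d\to\infty,$$
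and $\gamma_d\leq\log_2(50d^2)$ for all $d$.
\end{enumerate}
\end{theorem}

The bound $\log_2(50d^2)$ needs only Lemma \ref{euler}. We include it because it is smaller than \eqref{old} for every $d\geq2$, whereas the asymptotic bound takes over only for very large $d$. For $d=2$ the result of \cite{bsz} is better. The first part of the theorem is proved in Section \ref{construction} and the second in Section \ref{applications}.

\section{The construction}
\label{construction}

If $D$ is diagonal and $g$ is the permutation matrix of a $d$-cycle, then
\begin{equation}\label{cycle}
(Dg)^d=\det(D).
\end{equation}
So diagonal errors do no harm, and it is enough to build a word whose value is very close to a matrix of the form $Dg$. We write the $d$-cycle as a product of two involutions and remove the unwanted entries of each involution by repeated averaging over diagonal matrices.

Nested averaging is known in quantum control as concatenated decoupling \cite{kl,klv}. For a qubit with exact Pauli gates, Bouland, Shyaka and Zhang \cite{bsz} analyze it by following the order of each component of the error separately, and we do the same with each matrix entry. In our construction every single average is short and misses many entries. The averages are chosen as the coordinates of a Chinese remainder code (see \cite{grs}), and the order of the resulting word is governed by the minimum distance of that code.

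Let $\sigma$ be a permutation of $[d]$ with $\sigma^2=1$. A {\it labelling} for $\sigma$ consists of two odd primes $p<p'$ and a function $c\colon[d]\to\Z$ such that $|c(a)|<p/2$ for all $a$, and $c\circ\sigma=c$ or $c\circ\sigma=-c$. It {\it separates} $a$ and $b$ if $c(a)\neq c(b)$. In that case $c(a)-c(b)$ is divisible neither by $p$ nor by $p'$. We will use the two permutations
$$\sigma_1(a):=d+1-a,\qquad \sigma_2(a):=\begin{cases}d-a& a<d,\\ d&a=d.\end{cases}$$
Their product $\sigma_1\sigma_2$ is the $d$-cycle $a\mapsto a+1 \pmod d$.

Fix integers $d,K\geq2$ and a real number $q\geq2$. We set
$$m:=\left\lfloor\frac{\log d}{\log q}\right\rfloor,\qquad s:=m+2K,$$
and let $P$ be the largest of the first $4s$ primes greater than $q$.

\begin{lemma}\label{code}
For $i=1,2$ there is a list of at most $s$ labellings for $\sigma_i$, such that any two distinct points of $[d]$ are separated by at least $K-1$ members of each list. The primes that occur in the two lists are all distinct and at most $P$.
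\end{lemma}
\begin{proof}
Each labelling receives its own pair $p<p'$ from the first $4s$ primes greater than $q$. The list for $\sigma_i$ starts with $m+K-1$ labellings in which $c(a)$ is the integer of absolute value less than $p/2$ that is congruent to $a-\sigma_i(a)$ modulo $p$. These satisfy $c\circ\sigma_i=-c$. To the list for $\sigma_2$ we add $K-1$ labellings in which $c$ is the indicator function of $\{d\}$. These satisfy $c\circ\sigma_2=c$, and they separate $d$ from every other point.

Now let $a\neq b$, and assume $a,b<d$ if $i=2$. Then
$$(a-\sigma_i(a))-(b-\sigma_i(b))=2(a-b).$$
So one of the first $m+K-1$ labellings fails to separate $a$ and $b$ only if its prime $p$ divides $a-b$. As $0<|a-b|<d$, at most $m$ primes greater than $q$ do so.
\end{proof}

With a labelling $(p,p',c)$ we associate the matrices
$$h:=\diag\big(e^{2\pi ic(a)/p}\big)_{a\in[d]}\quad\mbox{and}\quad h':=\diag\big(e^{2\pi ic(a)/p'}\big)_{a\in[d]}.$$
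Let $z_0$ be the product of all the matrices $h$ and $h'$ from both lists, and let $Q\leq P^{4s}$ be the product of all the primes. Then $z_0^Q=1$, and by the Chinese Remainder Theorem each $h$ and each $h'$ is a power of $z_0$. Since any two points are separated by some labelling, the diagonal entries of $z_0$ are distinct. Encoding everything in the single matrix $z_0$ has the advantage that the powers of an approximation to $z_0$ still commute exactly.

In the next two lemmas, all matrices depend on a parameter $0<\varepsilon\leq1$. Let $\rho$ be a pseudometric on $[d]$. We say that $X$ has {\it type $\rho$} if
$$X_{ab}=O\big(\varepsilon^{1+\rho(a,b)}\big),\quad\forall a,b\in[d].$$
A diagonal matrix of norm $O(\varepsilon)$ has type $\rho$ for every $\rho$. The type is preserved by sums, by conjugation with diagonal unitaries, and by conjugation with the matrix of a permutation that preserves $\rho$.

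\begin{lemma}\label{product}
Let $n$ be fixed and let $X_1,\dots,X_n$ have type $\rho$. Then
$$(1+X_1)\cdots(1+X_n)=1+X_1+\dots+X_n+Y,\quad\mbox{where}\quad Y_{ab}=O\big(\varepsilon^{2+\rho(a,b)}\big).$$
\end{lemma}
\begin{proof}
The matrix $Y$ is a sum of products of $k\geq2$ matrices of type $\rho$. The $(a,b)$ entry of such a product is a sum over sequences $a=a_0,a_1,\dots,a_k=b$ of terms that are $O(\varepsilon^{e})$ with $e=k+\sum_j\rho(a_{j-1},a_j)$. By the triangle inequality, $e\geq2+\rho(a,b)$.
\end{proof}

We now describe one average. The letter that approximates the involution has to occur an odd number of times, so that the word approximates the same involution. Its errors have to cancel separately at the even and at the odd occurrences. This is why a labelling comes with two primes.

\begin{lemma}\label{step}
Let $\sigma\in\{\sigma_1,\sigma_2\}$, let $g$ be its permutation matrix, and let $(p,p',c)$ be a labelling from its list. There is a positive word
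$$v(x,z)=xz^{e_1}\,xz^{e_2}\cdots xz^{e_N},\qquad 3\leq N\leq2P^2,\quad 0\leq e_j<Q,$$
with the following property. Let $\rho$ be a $\sigma$-invariant pseudometric, let $x=(1+X)g$ with $X$ of type $\rho$, and let $z=z_0+O(\varepsilon)$ be diagonal. Then $v(x,z)=(1+X')g$, where $X'$ has type $\rho'$ and
$$\rho'(a,b):=\begin{cases}\rho(a,b)+1&c(a)\neq c(b),\\ \rho(a,b)&c(a)=c(b).\end{cases}$$
Moreover, $\rho'$ is again a $\sigma$-invariant pseudometric.
\end{lemma}
\begin{proof}
The function $\rho'-\rho$ is a pseudometric, and it is $\sigma$-invariant because $c\circ\sigma=\pm c$. This gives the last statement.

Choose $0<n<pp'$ such that $p$ divides $n+1$ and $p'$ divides $n$, and set $N:=2n+1$. Define
$$f_{2k}:=h^k\quad\mbox{and}\quad f_{2k+1}:=(h')^kg,\qquad 0\leq k\leq n.$$
Then $f_0=1$ and $f_N=g$. The group $\langle h,h'\rangle$ is normalized by $g$, and $g^2=1$. Hence
$$t_j:=g^{-1}f_{j-1}^{-1}f_j\in\langle h,h'\rangle,\qquad 1\leq j\leq N.$$
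So we can choose $0\leq e_j<Q$ with $t_j=z_0^{e_j}$. This defines $v$.

We have $z^{e_j}=t_j(1+D_j)$, where $D_j=O(\varepsilon)$ is diagonal. Therefore
\begin{eqnarray*}
xz^{e_j}&=&(1+X)f_{j-1}^{-1}f_j(1+D_j)\\
&=&f_{j-1}^{-1}\big(1+f_{j-1}Xf_{j-1}^{-1}\big)\big(1+f_jD_jf_j^{-1}\big)f_j.
\end{eqnarray*}
In the product over $j$ the outer factors telescope, and we obtain
$$v(x,z)=\prod_{j=1}^N\big(1+f_{j-1}Xf_{j-1}^{-1}\big)\big(1+f_jD_jf_j^{-1}\big)\cdot g.$$
The matrices $f_{j-1}Xf_{j-1}^{-1}$ have type $\rho$, and the matrices $f_jD_jf_j^{-1}$ are diagonal. By Lemma \ref{product},
$$X'=\sum_{k=0}^{n}h^kXh^{-k}+\sum_{k=0}^{n-1}(h')^k\,gXg^{-1}\,(h')^{-k}+D+Y,$$
where $D=O(\varepsilon)$ is diagonal and $Y_{ab}=O(\varepsilon^{2+\rho(a,b)})$. In particular, $X'$ has type $\rho$.

Suppose that $c(a)\neq c(b)$. Then $\omega:=h_{aa}/h_{bb}$ is a primitive $p$-th root of unity and $\omega':=h'_{aa}/h'_{bb}$ is a primitive $p'$-th root of unity. The $(a,b)$ entries of the two sums are
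$$X_{ab}\sum_{k=0}^n\omega^k\quad\mbox{and}\quad(gXg^{-1})_{ab}\sum_{k=0}^{n-1}(\omega')^k,$$
and both vanish by the choice of $n$. As $a\neq b$, we also have $D_{ab}=0$. Thus $X'_{ab}=Y_{ab}=O(\varepsilon^{1+\rho'(a,b)})$.
\end{proof}

\begin{proposition}\label{word}
There is a positive word $w$ in three letters that is self-correcting of order $K$ in dimension $d$ and satisfies $\ell(w)\leq 6d\cdot2^s\cdot P^{6s}$.
\end{proposition}
\begin{proof}
For $i=1,2$ we define a positive word $w_i(x,z)$ as follows. Start with the word $x$ and go through the list for $\sigma_i$. At each labelling, replace the current word $y$ by $v(y,z)$, where $v$ is the word from Lemma \ref{step}. We then set
$$w(x_1,x_2,z):=\big(w_1(x_1,z)\,w_2(x_2,z)\big)^d.$$
In each replacement we have
$$\ell(v(y,z))+2Q\leq N(\ell(y)+Q)+2Q\leq 2P^2\cdot(\ell(y)+2Q).$$
Hence $\ell(w_i)\leq3Q(2P^2)^s\leq3\cdot2^sP^{6s}$, which gives the bound on $\ell(w)$.

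Let $g_1,g_2$ be the permutation matrices of $\sigma_1,\sigma_2$. Let $x_1,x_2,z\in\U(d)$ be within $\varepsilon$ of $g_1,g_2,z_0$ respectively, and put $y:=w_1(x_1,z)w_2(x_2,z)$. We claim that
\begin{equation}\label{scalar}
y^d=(-1)^{d-1}\det(y)+O(\varepsilon^K).
\end{equation}
We may assume that $\varepsilon$ is small. The eigenvalues of $z_0$ are simple, so there is a unitary $1+O(\varepsilon)$ that conjugates $z$ to a diagonal matrix. Conjugating all three matrices by it moves them by $O(\varepsilon)$ and does not affect \eqref{scalar}. So we may also assume that $z$ is diagonal.

Now $x_i=(1+X)g_i$, where $X$ has type $\rho=0$. We apply Lemma \ref{step} once for each labelling in the list for $\sigma_i$. This gives $w_i(x_i,z)=(1+X_i)g_i$ with $X_i$ of type $\rho_i$, where $\rho_i(a,b)$ is the number of labellings in the list that separate $a$ and $b$. By Lemma \ref{code}, all off-diagonal entries of $X_i$ are $O(\varepsilon^K)$. It follows that
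$$y=Dg_1g_2+O(\varepsilon^K)$$
for a diagonal matrix $D=1+O(\varepsilon)$. Since $g_1g_2$ is the matrix of a $d$-cycle, Equation \eqref{cycle} gives $y^d=\det(D)+O(\varepsilon^K)$. We also have $\det(y)=(-1)^{d-1}\det(D)+O(\varepsilon^K)$, and \eqref{scalar} follows.

Finally, if $x_1,x_2,z$ are multiplied by scalars of modulus one, then $y$ is multiplied by such a scalar $\mu$, and both $y^d$ and $\det(y)$ are multiplied by $\mu^d$. Hence \eqref{scalar} remains true when $g_1,g_2,z_0$ are replaced by scalar multiples that lie in $\SU(d)$. For $x_1,x_2,z\in\SU(d)$ we have $\det(y)=1$, so \eqref{self} holds with $\zeta=(-1)^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $q:=\log d$ and $K:=\lceil\log d/(\log\log d)^2\rceil$. Then
$$s=(1+o(1))\frac{\log d}{\log\log d}.$$
By Chebyshev's estimates, there are $O(\log d/\log\log d)$ primes up to $q$, hence also up to $P$, and so $P=O(\log d)$. Thus $2^s=d^{o(1)}$ and $P^{6s}\leq d^{6+o(1)}$. Proposition \ref{word} now gives $\ell(w)\leq d^{7+o(1)}$.
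\end{proof}

\section{A lower bound for self-correcting words}

The length in Theorem \ref{main}(1) is optimal apart from the value of the power. This is the familiar bound on the size of a unitary $1$-design, whose short proof we include.

\begin{proposition}\label{lowerbound}
A self-correcting word of order $K\geq2$ in dimension $d$ has length at least $d^2$.
\end{proposition}
\begin{proof}
Suppose that $x_1$ occurs $N\geq1$ times in $w$. Let $f_1,\dots,f_N$ be the values at $(g_1,\dots,g_r)$ of the prefixes that precede these occurrences. Substitute $x_1=\exp(tX)g_1$ and differentiate at $t=0$. By \eqref{self}, we get $\sum_jf_jXf_j^{*}=0$ for all $X\in\mathfrak{su}(d)$. By linearity,
$$\sum_{j=1}^Nf_jXf_j^{*}=\frac Nd\,{\rm tr}(X)$$
for every complex matrix $X$. Applied to the matrix units, this says that the $d^2$ vectors $((f_j)_{ab})_{j}\in\C^N$, for $a,b\in[d]$, are non-zero and pairwise orthogonal. Hence $N\geq d^2$.
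\end{proof}

Thus, among words whose order is at most a fixed power of $\log d$, ours minimize $\log\ell(w)/\log K$ up to a constant factor. A positive answer to the following question would give an admissible exponent independent of $d$.

\begin{question}
Are there constants $c,C>0$ such that, in every large dimension $d$, some word of length at most $d^C$ is self-correcting of order at least $d^c$?
\end{question}

\section{Application to gate synthesis}
\label{applications}

\subsection{Approximate inverses}
We fix a finite set $S$ that generates a dense subgroup of $\SU(d)$, and we use the same symbol for a positive word in $S$ and for its value. An {\it $(\varepsilon,L)$-routine} is a procedure $A$ which, for every $u\in\SU(d)$, returns a positive word $A(u)$ in $S$ of length at most $L$ with $\|A(u)-u\|\leq\varepsilon$. Let $w$ be self-correcting of order $K\geq2$, with $g_1,\dots,g_r$, $\zeta$ and $C$ as in \eqref{self}. As in \cite{bgt}, such a word produces inverses that are more accurate than the routine itself.

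\begin{lemma}\label{inverse}
Let $v$ be a positive word in $S$ of length at most $L$. With $r$ calls to an $(\varepsilon,L)$-routine one can find a positive word $\bar v$ in $S$ such that
$$\ell(\bar v)\leq(2\ell(w)-1)L\quad\mbox{and}\quad\|\bar v-\zeta v^{-1}\|\leq C\varepsilon^K.$$
\end{lemma}
\begin{proof}
After renaming the letters, $w=x_1w'$ with $w'$ positive. Put $y_1:=A(v^{-1}g_1)$ and $y_i:=A(g_i)$ for $i\geq2$, and set
$$\bar v:=y_1\cdot w'(vy_1,y_2,\dots,y_r).$$
This word has length at most $L+2L(\ell(w)-1)$. We have $\|vy_1-g_1\|\leq\varepsilon$ and $v\bar v=w(vy_1,y_2,\dots,y_r)$. So \eqref{self} gives $\|v\bar v-\zeta\|\leq C\varepsilon^K$.
\end{proof}

\subsection{The algorithm}
We combine this with a fixed number of rounds of the ordinary Solovay--Kitaev recursion, in the form given by Dawson and Nielsen \cite[Section 5]{dn}. We recall their argument in order to count the inverses.

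\begin{lemma}\label{sk}
Fix $j\geq0$, and let $A$ be an $(\varepsilon,L)$-routine with $\varepsilon$ sufficiently small in terms of $d$ and $j$. For every $u\in\SU(d)$, one can find with $3^j$ calls to $A$ a product of $5^j$ factors that lies within $O(\varepsilon^{(3/2)^j})$ of $u$. Of these factors, $(5^j+1)/2$ are outputs of $A$ and $(5^j-1)/2$ are inverses of outputs of $A$.
\end{lemma}
\begin{proof}
The case $j=0$ is trivial. Suppose that the statement holds for $j$ with error $\delta$, and let $u_0$ be the resulting approximation to $u$. Then $uu_0^{-1}=\exp(X)$ with $X\in\mathfrak{su}(d)$ and $X=O(\delta)$. Since $X$ is traceless, its diagonal vanishes in the Fourier transform of an orthonormal eigenbasis. In that basis, put
$$E:=i\sqrt\delta\cdot\diag\Big(a-\frac{d+1}2\Big)_{a\in[d]},\qquad F_{ab}:=\frac{X_{ab}}{i\sqrt\delta\,(a-b)}\ \ (a\neq b),\qquad F_{aa}:=0.$$
Then $E,F\in\mathfrak{su}(d)$ have norm $O(\sqrt\delta)$ and $EF-FE=X$. By induction we find $v,v'$ within $\delta$ of $\exp(E),\exp(F)$. We have $v=1+E+O(\delta)$ and $v'=1+F+O(\delta)$, so that
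$$[v,v']=1+(vv'-v'v)(v'v)^{-1}=1+X+O(\delta^{3/2}).$$
Hence $[v,v']u_0=u+O(\delta^{3/2})$. The commutator contributes $4\cdot5^j$ factors, exactly half of which are inverses. This gives the counts for $j+1$.
\end{proof}

\begin{proposition}\label{reduction}
Let $w$ be self-correcting of order $K\geq2$ in dimension $d$, and let $j$ be the least integer with $(3/2)^j\geq K$. Then
$$\gamma:=\frac{\log(5^j\ell(w))}{\log K}\leq\frac{\log\ell(w)}{\log K}+6.3$$
is admissible in dimension $d$.
\end{proposition}
\begin{proof}
The inequality holds because $j\log 5/\log K\leq\log_{3/2}5+\log_25<6.3$.

Let $A$ be a $(\delta,L)$-routine with $\delta$ sufficiently small, and put $n:=(5^j-1)/2$. Given $u\in\SU(d)$, apply Lemma \ref{sk} to $\zeta^{-n}u$. In the resulting product, replace each of the $n$ factors $v^{-1}$ by the word $\bar v$ from Lemma \ref{inverse}. This multiplies the product by $\zeta^n$, up to an error of at most $nC\delta^K$. We obtain a positive word within $C'\delta^K$ of $u$, where $C'\geq1$ depends only on $d$ and $w$. Its length is at most
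$$(n+1)L+n(2\ell(w)-1)L=(1+2n\ell(w))L\leq5^j\ell(w)L.$$
So we have built a $(C'\delta^K,5^j\ell(w)L)$-routine that makes a bounded number of calls to $A$.

A closed subsemigroup of a compact group is a subgroup, so the positive words in $S$ are dense. Put $\theta:=(C')^{1/(K-1)}$, and fix $\delta_0\leq1/(2\theta)$ small enough for Lemma \ref{sk}. A finite table of positive words that form a $\delta_0/2$-net gives a $(\delta_0,L_0)$-routine $A_0$ for some $L_0$. By iteration we get $(\delta_t,L_t)$-routines $A_t$ with
$$\theta\delta_t=(\theta\delta_0)^{K^t}\leq2^{-K^t}\quad\mbox{and}\quad L_t=L_0\big(5^j\ell(w)\big)^t=L_0\,(K^t)^{\gamma}.$$
Given $\varepsilon$, let $t$ be least with $\delta_t\leq\varepsilon$. Then $K^t=O(\log(1/\varepsilon))$, and hence $L_t=O(\log(1/\varepsilon)^\gamma)$.

It remains to bound the running time. The recursion has bounded branching and depth $t$, so the number of calls is polynomial in $\log(1/\varepsilon)$. Each call multiplies out words of length at most $L_t$. It also computes a bounded number of exponentials, logarithms and approximate diagonalizations of $d\times d$ matrices. With $O(\log(1/\varepsilon))$ binary digits this takes polynomial time, and the rounding errors in $A_{k+1}$ stay below $\delta_k^K$ for all $k<t$. They are absorbed by choosing $C'$ larger at the outset.
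\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
For the word of Lemma \ref{euler} we have $K=2$, $j=2$ and $\ell(w)=2d^2$. So $\log_2(50d^2)$ is admissible by Proposition \ref{reduction}. For the word of Theorem \ref{main}(1) we have $\log\ell(w)\leq(7+o(1))\log d$ and $\log K=(1+o(1))\log\log d$. So Proposition \ref{reduction} gives an admissible exponent of at most $(7+o(1))\log d/\log\log d$. We let $\gamma_d$ be the smaller of the available exponents.
\end{proof}

\end{document}
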